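\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{exmp}{Example}

\newcommand{\CC}{\mathbb{C}_\infty}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tpi}{\tilde{\pi}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Vanishing of Drinfeld--Poincar\'e Series over $\FF_q[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Poincar\'e series $P_{k,m}$ of weight $k$ and index $m$ for $\GL_2(\FF_q[t])$, where $0<m<k$ and $k\equiv 2m \pmod{q-1}$, is known to be nonzero when $m\le k/(q+1)$. For every prime power $q$, we determine all pairs $(k,m)$ for which it vanishes. The answer is a system of inequalities involving only base $p$ digits, and the number of vanishing series of weight at most $B$ has order $(\log B)^q$. We also give an exact criterion for Petrov's variant of these series. The main step is a nonvanishing theorem for coefficients of powers of the Carlitz exponential.
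\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The classical Poincar\'e series of weight $k$ and index $m$ is obtained by averaging $e^{2\pi i mz}$ over $\SL_2(\ZZ)$. It is easy to see that the average is a cusp form, and much harder to decide whether it is zero. This problem goes back to Poincar\'e; see Rankin \cite{Ran}. In weight $12$ it is equivalent to Lehmer's question whether Ramanujan's $\tau(m)$ can vanish. In this paper we solve the corresponding problem for Drinfeld modular forms.

Let $p$ be a prime, $q=p^f$, $A=\FF_q[t]$, $K=\FF_q(t)$ and $K_\infty=\FF_q((1/t))$. Let $\CC$ be the completed algebraic closure of $K_\infty$, with $|t|=q$. The group $\Gamma=\GL_2(A)$ acts on $\Omega=\CC\setminus K_\infty$. The Carlitz exponential
\[
e_C(z)=\sum_{i\ge0}\frac{z^{q^i}}{D_i},\qquad D_i=\prod_{0\le l<i}(t^{q^i}-t^{q^l}),
\]
has kernel $\tpi A$, and $u(z)=1/e_C(\tpi z)$ is the parameter at the cusp. With $H=\{\left(\begin{smallmatrix}*&*\\0&1\end{smallmatrix}\right)\}\subset\Gamma$, the \emph{Poincar\'e series} of weight $k$ and index $m\geq 1$ is \cite[(5.11)]{Gek88}
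\begin{equation}\label{E:P}
P_{k,m}(z)=\sum_{\gamma\in H\backslash\Gamma}\frac{(\det\gamma)^m}{(cz+d)^{k}}\,u(\gamma z)^m,
\qquad \gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
\end{equation}
It converges when $m<k$. For $m\ge k$ the terms with $\gamma=\left(\begin{smallmatrix}0&1\\1&d\end{smallmatrix}\right)$ do not tend to $0$. The scalar matrices force $P_{k,m}=0$ unless $k\equiv2m \pmod{q-1}$. We therefore call $(k,m)$ \emph{admissible} if $0<m<k$ and $k\equiv 2m\pmod{q-1}$.

Gerritzen and van der Put \cite[pp.~304--307]{GvdP} obtained nonvanishing in the range $m\le k/(q+1)$; see also \cite[(5.11)]{Gek88}. The series $P_{q+1,1}$ is one of the two generators of the algebra of modular forms. Petrov \cite[Thm.~4.1]{Pet} proved nonvanishing in the same range for the series $P^G_{k,m}$ in which $u^m$ is replaced by the Goss polynomial $G_m(u)$. Recently Berger-Guesneau and Papikian \cite{BGP}, adapting a construction of Kurihara, attached Poincar\'e series to geodesics of the Bruhat--Tits tree and gave sufficient conditions for them to be nonzero. We know of no earlier criterion that decides the vanishing of $P_{k,m}$ or $P^G_{k,m}$ throughout the range $k/(q+1)<m<k$, where both vanishing and nonvanishing occur.

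To state our results, let $\cP(x)$, for $x\in\ZZ_p$, be the multiset in which $p^e$ occurs as many times as the $e$-th base $p$ digit of $x$. For $n\ge1$, the elements of $\cP(-n)$ are called the \emph{holes} of $n$. The digits of $-n$ and of $n-1$ add up to $p-1$ in each position. A \emph{move} replaces $n$ by $n-(q^i-1)w$, where $w$ is a hole of $n$, $i\ge1$, and the result is positive. Put
\begin{align*}
\cN(m)&=\{\text{integers reached from $m$ by zero or more moves}\},\\
\nu(m)&=\min\cN(m),\\
\sigma(n)&=\min\{j>0:\ (q-1)\mid j,\ \cP(j)\subset\cP(-n)\}.
\end{align*}
A closed formula for $\nu(m)$ is given in Proposition~\ref{P:nu}. For $n\ge1$, let $c(m,n)\in K$ be the coefficient of $z^{-n}$ in $e_C(z)^{-m}$. It vanishes for $n\notin\cN(m)$. Our main technical result (see Theorem~\ref{T:support}) is a partial converse.

\begin{thm}\label{T:A}
Either $c(m,n)\neq0$ for every $n\in\cN(m)$, or $c(m,n)\ne0$ for some $n$ with $1\le n<m/q$.
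\end{thm}

This is enough to settle the vanishing problem.

\begin{thm}\label{T:B}
Let $(k,m)$ be admissible. Then $P_{k,m}=0$ if and only if
\begin{equation}\label{E:main}
0<n-\frac{k}{q+1}<\sigma(k-n)\qquad\text{for every } n\in\cN(m).
\end{equation}
The number of such pairs with $k\le B$ is $\asymp_q(\log B)^q$ as $B\to\infty$.
\end{thm}

For example, when $q=2$ the vanishing series are exactly those with
\begin{equation}\label{E:q2}
(k,m)=(3\cdot2^l-2^v,\,2^l),\ \ 0\le v\le l,\qquad\text{or}\qquad (k,m)=(5\cdot2^l,\,3\cdot2^l),\ \ l\ge0.
\end{equation}
The criterion for Petrov's series is Corollary~\ref{C:Petrov}.

In \S\ref{sec:main} we compute coordinates for Poincar\'e series and deduce Theorem~\ref{T:B} from Theorem~\ref{T:support}. The latter is proved in \S\ref{sec:proof}.

\section{Main Result}\label{sec:main}

Fix an admissible pair $(k,m)$, and put
\[
\kappa=\frac{k}{q+1},\qquad J=\{j\in\ZZ:\ 1\le j\le\kappa,\ j\equiv m \bmod (q-1)\}.
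\]
Let $\cS_{k,m}$ be the space of cusp forms of weight $k$ and type $m$ for $\Gamma$. We use three standard facts.
\begin{itemize}
\item[(F1)] For $n\ge1$ we have $\tpi^{-n}\sum_{a\in A}(z+a)^{-n}=G_n(u(z))$, where $G_n$ is a monic polynomial of degree $n$ without constant term \cite[(3.4)]{Gek88}.
\item[(F2)] The algebra of modular forms of all weights and types is $\CC[g,h]$, where $g=\sum_{(c,d)\in A^2\setminus0}(cz+d)^{1-q}$ is nonzero at the cusp, and $h$ is any nonzero multiple of the cusp form $P_{q+1,1}$ \cite[\S5]{Gek88}.
\item[(F3)] The period $\tpi$ is transcendental over $K$ \cite{Wad}.
\end{itemize}

\subsection{Trivial vanishing}

We begin with a second description of $\cN(m)$.

\begin{lemma}\label{L:N}
The set $\cN(m)$ consists of the positive integers of the form
\begin{equation}\label{E:N}
n=m-\sum_{w\in\cP(-m)}(q^{i_w}-1)w,
\end{equation}
where the $i_w\ge0$ are almost all zero. If $E(z)=z+a_1z^q+a_2z^{q^2}+\cdots$ is a series in characteristic $p$ and $z^{-n}$ occurs in $E(z)^{-m}$, with $n\geq1$, then $n\in\cN(m)$.
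\end{lemma}

\begin{proof}
A move at $p^e$ lowers the $e$-th digit of $-n$ by one and leaves the lower digits alone. So the subtractions in \eqref{E:N}, carried out in decreasing order of $w$, are moves. Conversely, \eqref{E:N} says that $-n=\sum_w q^{i_w}w$ in $\ZZ_p$. Performing the carries shows that each hole of $n$ is the sum of finitely many of these summands. A move multiplies those summands by a power of $q$, so it preserves the form \eqref{E:N}. The last assertion follows from $E^{-m}=z^{-m}\prod_{w\in\cP(-m)}(E/z)^{w}$.
\end{proof}

For $n,n'\ge1$ with $n\equiv n'\pmod{q-1}$, define
\[
Q_{n,n'}(z)=\sum_{\gamma\in\Gamma}\frac{(\det\gamma)^n}{(az+b)^n(cz+d)^{n'}}.
\]
On an affinoid of $\Omega$, $|az+b|$ is at least a positive constant times $\max(|a|,|b|)$, so the series converges uniformly there. It is modular of weight $n+n'$ and type $n$. If $z$ has distance $\rho\ge1$ from $K_\infty$, every term has absolute value at most $1/\rho$. Hence $Q_{n,n'}$ is a cusp form.

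By (F1), $u^m$ is a linear combination of the $G_n(u)$. Comparing principal parts at $z=0$ gives $u^m=\sum_nc(m,n)G_n(u)$. Summing $Q_{n,k-n}$ first over $H$, and using $q-1=-1$ in $\CC$, we obtain
\begin{equation}\label{E:PQ}
P^G_{k,m}=-\tpi^{-m}Q_{m,k-m},\qquad
P_{k,m}=-\sum_{n\in\cN(m)}c(m,n)\,\tpi^{-n}\,Q_{n,k-n}.
\end{equation}
This also proves the convergence of \eqref{E:P}.

The coordinates of these forms involve the power sums
\begin{equation}\label{E:S}
S(n)=\sum_{\theta\in\FF_q}(X+\theta)^{-n}=-\sum_{j>0,\ (q-1)\mid j}\binom{-n}{j}X^{-n-j}\ \in\FF_p((1/X)).
\end{equation}
By Lucas' theorem, $\binom{-n}{j}\ne0$ in $\FF_p$ exactly when $\cP(j)\subset\cP(-n)$. We have
\[
\sum_{n\ge1} S(n)w^{n-1}=\sum_{\theta\in\FF_q}\frac1{X+\theta-w}=\frac{1}{(X-X^q)-(w-w^q)},
\]
and therefore
\begin{equation}\label{E:b}
S(n)=\sum_{j\ge1}b(n,j)(X-X^q)^{-j},\qquad b(n,j)=[w^{n-1}](w-w^q)^{j-1}.
\end{equation}
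Explicitly, $b(n,j)=(-1)^i\binom{j-1}{i}\in\FF_p$ if $n=j+(q-1)i$ with $i\ge0$, and $b(n,j)=0$ otherwise. Comparing leading terms in \eqref{E:S} and \eqref{E:b} gives
\begin{equation}\label{E:sigma}
\min\{j:\ b(n,j)\neq0\}=\frac{n+\sigma(n)}{q}.
\end{equation}
The substitution $z=w-w^q$ in a residue shows that $b(n,j)$ is the coefficient of $z^{-j}$ in $E(z)^{-n}$, where $E$ is the compositional inverse of $w-w^q$. By Lemma~\ref{L:N},
\begin{equation}\label{E:bN}
b(n,j)\ne0\ \Longrightarrow\ j\in\cN(n).
\end{equation}

The next proof uses residues on an annulus, as in Teitelbaum's theory \cite{Tei}, and reduction of series, as in \cite{BGP}. It needs no results from those papers.

\begin{prop}\label{P:coord}
There is an injective linear map $\iota\colon\cS_{k,m}\to\CC^J$ such that
\[
\iota(Q_{n,k-n})=\bigl(b(k-n,j)+(-1)^mb(n,j)\bigr)_{j\in J}
\]
whenever $0<n<k$ and $n\equiv m\pmod{q-1}$.
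\end{prop}

\begin{proof}
Expand a form $\phi$ as $\sum_{i\in\ZZ}\alpha_i(\phi)z^{-i}$ on the annulus $q^{-1}<|z|<1$, which lies in $\Omega$. Let $(a,b)\in A^2\setminus0$. There $(az+b)^{-1}$ is a series in $z^{-1},z^{-2},\dots$ if $|a|>|b|$, and a power series in $z$ if $|a|\le|b|$. In both cases its coefficients are bounded by $\max(|a|,|b|)^{-1}$.

Put $n'=k-n$. A term of $Q_{n,n'}$ can contribute to $\alpha_i$ with $0<i<k$ only if its two linear factors are of different kinds. If $|a|>|b|$ and $|c|\le|d|$, then $1=|\det\gamma|=|ad|$, so $a,d\in\FF_q^\times$, $b=0$ and $c\in\FF_q$. The other case is symmetric. These finitely many terms add up to
\[
z^{-n}\sum_{\theta\in\FF_q}(1+\theta z)^{-n'}+(-1)^mz^{-n'}\sum_{\theta\in\FF_q}(1+\theta z)^{-n}.
\]
Setting $X=1/z$, we get
\begin{equation}\label{E:alpha}
\alpha_i(Q_{n,n'})=[X^{i-k}]\bigl(S(n')+(-1)^mS(n)\bigr)\qquad(0<i<k).
\end{equation}
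The series $(X-X^q)^{-j}$ has leading term $\pm X^{-qj}$. So by \eqref{E:b}, the vector $(\alpha_{k-qj}(Q_{n,n'}))_{j\in J}$ is obtained from the vector in the statement by an invertible triangular matrix that does not depend on $n$. It remains to show that $\phi\mapsto(\alpha_{k-qj}(\phi))_{j\in J}$ is injective on $\cS_{k,m}$.

The series that converge on the annulus and have all $|\alpha_i|\le1$ form a ring. For them $\alpha_i\to0$ as $i\to+\infty$, so reduction of coefficients is a homomorphism to $\overline{\FF}_q((z))$. By \eqref{E:PQ} we may take $h=Q_{1,q}$. Both $g$ and $h$ lie in this ring, and only terms with entries in $\FF_q$ survive reduction. The reduction of $g$ has principal part $-z^{1-q}$. The reduction of $h$ has the same principal part as
\[
z^{-1}\sum_\theta(1+\theta z)^{-q}-z^{-q}\sum_\theta(1+\theta z)^{-1},
\]
namely $z^{-1}$. By (F2), $\cS_{k,m}$ is spanned by the forms $g^lh^j$ with $j\in J$ and $(q-1)l+(q+1)j=k$. The reduction of $g^lh^j$ has a pole of exact order $(q-1)l+j=k-qj$. Hence the matrix $(\alpha_{k-qj'}(g^lh^j))_{j,j'\in J}$ reduces to an invertible triangular matrix, and is itself invertible.
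\end{proof}

\begin{cor}\label{C:Petrov}
The series $P^G_{k,m}$ vanishes if and only if $b(k-m,j)=(-1)^{m-1}b(m,j)$ in $\FF_p$ for all $j\in J$.
\end{cor}

\begin{proof}
Combine \eqref{E:PQ} and Proposition~\ref{P:coord}.
\end{proof}

For $P_{k,m}$, the same two results give
\begin{equation}\label{E:iotaP}
\iota(P_{k,m})_j=-\sum_{n\in\cN(m)}c(m,n)\,\tpi^{-n}\bigl(b(k-n,j)+(-1)^mb(n,j)\bigr).
\end{equation}
So $P_{k,m}=0$ if all the binomial coefficients appearing here vanish.

\begin{defn}
The pair $(k,m)$ is \emph{trivial} if $b(n,j)=b(k-n,j)=0$ for all $n\in\cN(m)$ and $j\in J$.
\end{defn}

\begin{lemma}\label{L:trivial}
The pair $(k,m)$ is trivial if and only if \eqref{E:main} holds.
\end{lemma}

\begin{proof}
We have $b(n,n)=1$, and $\cN(n)\subset\cN(m)$ for $n\in\cN(m)$. By \eqref{E:bN}, the numbers $b(n,j)$ in the definition all vanish if and only if every $n\in\cN(m)$ exceeds $\kappa$. By \eqref{E:sigma}, $b(k-n,j)=0$ for all $j\in J$ if and only if $k-n+\sigma(k-n)>q\kappa$. Since $k-q\kappa=\kappa$, this is the second inequality in \eqref{E:main}.
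\end{proof}

\subsection{Absence of nontrivial vanishing}

Cancellation in \eqref{E:iotaP} could occur between different $n$, between the two binomial coefficients, or inside $c(m,n)$. The first kind is excluded by (F3). The following theorem, which contains Theorem~\ref{T:A}, handles the other two.

\begin{thm}\label{T:support}
Let $m\ge1$.
\begin{itemize}
\item[(i)] If $q\nu(m)\ge m$, then $c(m,n)\ne0$ for all $n\in\cN(m)$. Moreover, $m$ has at most $q-1$ holes smaller than $\nu(m)$.
\item[(ii)] If $q\nu(m)<m$, then $c(m,n)\neq0$ for some $n$ with $1\le n<m/q$.
\end{itemize}
\end{thm}

\begin{thm}\label{T:vanishing}
$P_{k,m}=0$ if and only if $(k,m)$ is trivial.
\end{thm}

\begin{proof}
Suppose $P_{k,m}=0$. By \eqref{E:iotaP}, (F3) and the injectivity of $\iota$,
\begin{equation}\label{E:each}
Q_{n,k-n}=0\qquad\text{whenever } c(m,n)\ne0.
\end{equation}
If $n\le\kappa$, then $b(n,n)=1$, while $b(k-n,n)=0$ because $k-n-1>q(n-1)$. So $Q_{n,k-n}\neq0$ in this case, and likewise if $k-n\le\kappa$. Hence every $n$ in \eqref{E:each} satisfies $\kappa<n<q\kappa$. This applies to $n=m$, since $c(m,m)=1$. Therefore every $n$ in \eqref{E:each} exceeds $m/q$.

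Thus we are in case (i) of Theorem~\ref{T:support}, and $Q_{n,k-n}=0$ and $n>\kappa$ for all $n\in\cN(m)$. By \eqref{E:bN}, $b(n,j)=0$ for these $n$ and all $j\in J$. Proposition~\ref{P:coord} then gives $b(k-n,j)=0$. The converse follows from \eqref{E:iotaP}.
\end{proof}

The next corollary completes the proof of Theorem~\ref{T:B}.

\begin{cor}
The number of admissible pairs with $k\le B$ and $P_{k,m}=0$ is $\asymp_q(\log B)^q$.
\end{cor}

\begin{proof}
For the lower bound take $m=q^l$ and $k=(q+1)m-j$, where $j$ is a sum of $q-1$ distinct powers of $q$ smaller than $m$. Then $\cN(m)=\{m\}$, $m-\kappa=j/(q+1)$ and $\sigma(k-m)=\sigma(q^{l+1}-j)=j$. So \eqref{E:main} holds. This gives $\binom{l}{q-1}$ pairs for each $l$.

For the upper bound suppose $P_{k,m}=0$ and $p^\Lambda\le\kappa<p^{\Lambda+1}$, with $\Lambda\geq1$. Call a hole \emph{low} if it is smaller than $p^\Lambda$. Let $n\in\cN(m)$ and $n'=k-n$. By the previous proof, $Q_{n,n'}=0$ and $\nu(n)>\kappa>n/q$. By Theorem~\ref{T:support}(i), $n$ has at most $q-1$ low holes.

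If $n'$ has at least $q-1$ low holes, then by pigeonhole some nonempty set of at most $q-1$ of them has a sum $j$ divisible by $q-1$. Here $j<p^\Lambda<n$. By \eqref{E:S} and \eqref{E:alpha}, the monomial $X^{-n'-j}$ occurs in $S(n')$ and hence in $S(n)$. This forces $\cP(-n')\setminus\cP(j)\subset\cP(-n)$. So in every case, all but at most $q-1$ of the low holes of $n'$ are low holes of $n$. In particular $n'$ has at most $2q-2$ low holes. Also, for given $\Lambda$ and $m$ there are $O_q(\Lambda^{q-1})$ possibilities for $k-m$, since its low holes determine it modulo $p^\Lambda$.

It remains to show that each $\Lambda$ allows only $O_q(1)$ values of $m$. As $m<qp^{\Lambda+1}$, it suffices to bound $\Lambda-e$, where $e=v_p(m)$. The number $x=m-k+p^e$ has at most $2q-1$ nonzero digits in positions below $\Lambda$. If $\Lambda-e\ge2q(f+2q+1)$, it has $f+2q$ consecutive zero digits in positions from $[e,\Lambda)$. Choose $d\geq0$ so that $e+fd$ is among the first $f$ of these positions. Then $n=m-(q^d-1)p^e$ lies in $\cN(m)$, and $-n'=x-p^{e+fd}$. So $n'$ has at least $2q$ low holes, a contradiction.
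\end{proof}

\begin{exmp}
Let $q=2$. Then $\sigma(n)=2^{v_2(n)}$, and \eqref{E:main} reads $0<3n-k<3\sigma(k-n)$. Proposition~\ref{P:nu} below gives $\nu(m)=2^l$, where $l$ is the binary digit sum of $m-1$. Vanishing requires $m<2\nu(m)$. So $m=2^{l+1}-2^e$ with $e\le l$, and $\cN(m)=\{2^{l+1}-2^{i}:e\le i\le l\}$. The condition at $n=2^l$ says that $k=3\cdot2^l-2^v$ with $0\le v\le l$. Given this, the condition at $n=2^{l+1}-2^i$ with $i<l$ says that $i=v$. This proves \eqref{E:q2}.
\end{exmp}

\begin{rmk}
For Petrov's series the two binomial coefficients can cancel. If $q=2$ and $(k,m)=(13,7)$, then $b(6,4)=b(7,4)=1$ and $b(6,j)=b(7,j)=0$ for $j<4$. So $P^G_{13,7}=0$, although $P_{13,7}\ne0$.
\end{rmk}

\section{Proof of Theorem \ref{T:support}}\label{sec:proof}

A coefficient of a power of $e_C$ is a sum over carry-free decompositions of the exponent. We show that it is nonzero by isolating one extremal term. This method was used for power sums by Sheats \cite{She}, for the term of highest degree, and by Shi \cite{Shi}, for the term of lowest degree. Gekeler \cite{Gek21} applied Sheats' compositions to Goss polynomials. Here the extremal term becomes visible only after passing from the exponential to the logarithm.

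Write $s(x)$ for the sum of the base $q$ digits of an integer $x\geq0$.

\subsection{Special case}\label{subsec:special}

We first treat the coefficient of $z^y$ in $e_C(z)^x$ when $s(x)=s(y)$ and the digits of $y$ are suitably small.

\subsubsection{Packing.}
A \emph{tile} is a power of $p$. For a finite multiset $U$ of tiles, let $U(r)$ be the sum of its tiles smaller than $p^r$. Let $[y]_r$ be the least nonnegative residue of $y$ modulo $p^r$. The following facts are of a type familiar from bin packing with divisible sizes \cite{CGJ}.

\begin{lemma}\label{L:pack}
\begin{itemize}
\item[(i)] Let $y_1,\dots,y_d\ge0$ have the same total as $U$. Then $U$ can be split into parts with sums $y_1,\dots,y_d$ if and only if $U(r)\ge\sum_j[y_j]_r$ for all $r\ge0$.
\item[(ii)] Suppose $U$ has a part with sum $y$. The complement $V$ of any such part satisfies
\[
V(r)\le\min_{r'\ge r}\bigl(U(r')-[y]_{r'}\bigr)\qquad\text{for all }r,
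\]
and for some such part equality holds for all $r$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Necessity is clear. For sufficiency, take the tiles in decreasing order and put each in any part that has room. If a tile $p^r$ fits nowhere, the room left in part $j$ is $[y_j]_r$. The total room equals the sum of the unplaced tiles, which is at least $U(r)+p^r$. This is a contradiction.

(ii) For $r'\geq r$ we have $V(r)\le V(r')\le U(r')-[y]_{r'}$. Now run the procedure of (i) with two parts, always preferring the part of sum $y$. Given $r$, let $p^{r'}$ be the smallest tile of $V$ with $r'\ge r$; if there is none, take $r'$ large. When this tile was rejected, the room in the first part was $[y]_{r'}$, and that room was then filled by smaller tiles. So $V(r)=V(r')=U(r')-[y]_{r'}$.
\end{proof}

\subsubsection{The extremal filling.}
Fix $L\ge0$. We identify an integer $0\le x<q^{L+1}$ with its vector $(x_0,\dots,x_L)$ of base $q$ digits.

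\begin{defn}
A \emph{filling} of $(x,y)$ is an array $N=(N_{ij})_{0\le i\le j\le L}$ of nonnegative integers such that $\sum_jN_{ij}=x_i$ with no carry in base $p$ for each $i$, and $\sum_iN_{ij}=y_j$ for each $j$. The \emph{weight} of row $i$ is $w_i=\sum_j(j-i)N_{ij}$.
\end{defn}

In other words, a filling distributes the tiles of $\cP(x_i)$ among the columns $j\ge i$.

\begin{prop}\label{P:greedy}
If $(x,y)$ has a filling, then exactly one filling makes $(w_L,\dots,w_0)$ lexicographically maximal.
\end{prop}

\begin{proof}
Take a filling and fix its rows with index greater than $i$. By descending induction on $i$, it suffices to show that exactly one of the possible $i$-th rows $R=(R_j)_{j\ge i}$ has maximal weight. Let $a_j$ be $y_j$ minus the entries of column $j$ in the fixed rows.

\emph{Step 1: the possible rows.} The rows $0,\dots,i-1$ must fill the columns $0,\dots,i-1$ in turn, the tiles of row $l$ being available from column $l$ on. Their leftover tiles must then be split into parts with sums $a_j-R_j$, $j\ge i$. At each column $l<i$, use the choice that gives equality in Lemma~\ref{L:pack}(ii). By induction on $l$ and both parts of that lemma, this is possible, and the resulting leftover $U$ maximizes every $U(r)$ among all possible leftovers. So a row $R$ with carry-free sum $x_i$ is possible if and only if
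\[
U(r)\ge\sum_{j\ge i}[a_j-R_j]_r\qquad\text{for all }r.
\]
For large $r$ this includes the condition $R_j\le a_j$. Now $\sum_j[R_j]_r=[x_i]_r$. Also $[a_j-R_j]_r$ equals $[a_j]_r-[R_j]_r$, plus $p^r$ if that difference is negative. So the condition becomes
\begin{equation}\label{E:budget}
\#\{j:\ [R_j]_r>[a_j]_r\}\le\beta_r\qquad\text{for all }r,
\end{equation}
where $\beta_r=p^{-r}\bigl(U(r)+[x_i]_r-\sum_j[a_j]_r\bigr)$. The $\beta_r$ are integers that do not depend on $R$. They are nonnegative because some row is possible, and $\beta_r=0$ for $r=0$ and for large $r$.

\emph{Step 2: a relaxed problem.} Impose \eqref{E:budget} only where $\beta_r=0$. Consecutive zeros $r<r'$ of $\beta$ define a \emph{block}. For a given block write $a^*=[a]_{r'}-[a]_r$. The relaxed conditions are equivalent to $R_j^*\le a_j^*$ for all $j$ and all blocks. So the blocks are independent. In each of them we must distribute the tiles of $\cP(x_i)$ with size in $[p^r,p^{r'})$ among columns of capacity $a_j^*$.

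Take these tiles in decreasing order, and put each in the column of largest index that has room for it, if there is one. We claim that for every $l\ge i$ this maximizes the total in the columns $j\ge l$. If all tiles land in those columns, this is clear. Otherwise let $p^e$ be the smallest tile that does not. When it was passed over, each of those columns had room less than $p^e$. So they hold the largest possible total of tiles of size at least $p^e$. They also hold all the smaller tiles, which proves the claim.

The case $l=i$ shows that every tile is placed. The weight of $R$ is the sum of these totals over all $l>i$ and all blocks, and the totals determine $R$. So the row just constructed is the unique row of maximal weight for the relaxed problem.

\emph{Step 3: this row is possible.} Let $r<e<r'$, so that $\beta_e\ge1$. Suppose $[R_j]_e>[a_j]_e$. Since $[R_j]_r\le[a_j]_r$, we get $[R_j^*]_e>[a_j^*]_e$. So column $j$ still had room at least $p^e$ after the tiles of size at least $p^e$ in the block were placed. The remaining tiles of the block have total less than $p^e$. Hence, among the columns with that much room, only the one of largest index receives any of them. There is therefore at most one such $j$, and \eqref{E:budget} holds.
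\end{proof}

\subsubsection{Nonvanishing of coefficients.}

\begin{prop}\label{P:coeff}
Suppose that $(x,y)$ has a filling and that one of the following holds:
\begin{itemize}
\item[(a)] $s(y)\le q-1$;
\item[(b)] $L\geq2$, $y_j=0$ for $j<L-2$, and $y_{L-2}+y_L\le q-1$.
\end{itemize}
Then $z^y$ occurs in $e_C(z)^x$.
\end{prop}

\begin{proof}
For an upper unitriangular matrix $E=(E_{ij})_{0\le i,j\le L}$ over a field of characteristic $p$, put
\begin{equation}\label{E:Phi}
\Phi_E(x,y)=[Y^y]\prod_i\Bigl(\sum_jE_{ij}Y_j\Bigr)^{x_i}
=\sum_N\prod_i\binom{x_i}{N_{ii},\dots,N_{iL}}\prod_{i<j}E_{ij}^{N_{ij}}.
\end{equation}
Here $Y^y=\prod_jY_j^{y_j}$ and $N$ runs over the fillings of $(x,y)$. By Lucas' theorem the multinomial coefficients in this sum are nonzero.

Let $\bar x_i=q-1-x_i$. The substitution $Y\mapsto EY$ is a graded automorphism of the polynomial ring modulo $(Y_0^q,\dots,Y_L^q)$, and it fixes the top monomial $\prod_jY_j^{q-1}$. The number $\Phi_E(x,y)$ is the coefficient of the top monomial in $(EY)^xY^{\bar y}$. Applying the inverse substitution gives
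\begin{equation}\label{E:dual}
\Phi_E(x,y)=\Phi_{E^{-1}}(\bar y,\bar x).
\end{equation}
If the $E_{ij}$ with $i<j$ are indeterminates, the left side is nonzero. So $(\bar y,\bar x)$ has a filling.

Now let $T_0,\dots,T_L$ be indeterminates, and take
\[
E_{ij}=\prod_{i\le l<j}(T_j-T_l)^{-1},\qquad\text{so that}\qquad (E^{-1})_{ij}=\prod_{i<l\le j}(T_i-T_l)^{-1}.
\]
The second formula is Lagrange's identity $\sum_j\prod_{l\ne j}(T_j-T_l)^{-1}=0$, with $j$ and $l$ running over an interval of at least two indices. Under the specialization $T_l=t^{q^l}$, the entry $E_{ij}$ becomes the coefficient of $z^{q^j}$ in $e_C(z)^{q^i}$. The base $q$ expansion is the only way to write $y$ as a sum of $s(y)$ powers of $q$. Therefore
\begin{equation}\label{E:spec}
[z^y]\,e_C(z)^x=\Phi_E(x,y)\big|_{T_l=t^{q^l}}\qquad\text{whenever } s(x)=s(y).
\end{equation}
It suffices to show that the specialization does not kill the homogeneous polynomial
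\begin{equation}\label{E:Psi}
\Psi=\Phi_E(x,y)\prod_{l<j}(T_j-T_l)^{y_j}=[Y^y]\prod_i\Bigl(\sum_{j=0}^LY_j\prod_{l<i}(T_j-T_l)\Bigr)^{x_i}.
\end{equation}

Order monomials by the exponent of $T_L$, then by that of $T_{L-1}$, and so on. Taking the lowest monomial defines a valuation on $\FF_p(T_0,\dots,T_L)$. The lowest monomial of $T_i-T_l$ with $i<l$ is $T_i$. So on the right side of \eqref{E:dual}, a filling of $(\bar y,\bar x)$ contributes a term with lowest monomial $\prod_iT_i^{-w_i}$. By Proposition~\ref{P:greedy}, exactly one of these terms is lowest. Hence $\Psi\ne0$. In the lowest monomial of $\Psi$, the exponent of $T_l$ is
\[
\sum_{j>l}y_j-w_l\le s(y),
\]
where the $w_l$ are the weights of the extremal filling.

In case (a) these exponents are at most $q-1$. Any other monomial of $\Psi$ has, for some $l$, the same exponents above $l$ and a larger exponent at $l$. After specialization its degree in $t$ is larger by at least $q^l-\sum_{i<l}(q-1)q^{i}=1$. So the lowest monomial is not cancelled.

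In case (b) put $Z_l=T_l-T_{L-1}$, so that $Z_{L-1}=0$. For $l<L-2$ write $T_j-T_l=-Z_l(1-Z_j/Z_l)$. Only $j=L-2,L-1,L$ contribute to \eqref{E:Psi}, and the factor $1-Z_j/Z_l$ equals $1$ for $j=L-1$. So, up to sign and a monomial in $Z_0,\dots,Z_{L-3}$, the polynomial $\Psi$ equals
\[
\sum_{\mathbf d}\psi_{\mathbf d}(Z_{L-2},Z_L)\prod_{l<L-2}Z_l^{-d_l},\qquad 0\le d_l\le y_{L-2}+y_L\le q-1.
\]
The $\psi_{\mathbf d}$ are homogeneous polynomials over $\FF_p$, not all zero. After specialization, $Z_L/Z_{L-2}$ is nonconstant. So each nonzero $\psi_{\mathbf d}$ becomes a nonzero element of $\FF_p[t^{q^{L-2}}]$. The corresponding summand has $t$-valuation congruent to $-\sum_ld_lq^l$ modulo $q^{L-2}$. These valuations are pairwise distinct, so the sum is nonzero.
\end{proof}

\subsection{General case}

To bring $c(m,n)$ within the scope of Proposition~\ref{P:coeff}, we need to know $\nu(m)$.

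\subsubsection{A formula for $\nu(m)$.}
Let $\langle e\rangle\in[0,f)$ be the residue of $e$ modulo $f$. For $\lambda\ge0$ and $n\ge1$ define
\[
s_\lambda(x)=\sum_{p^e\in\cP(x)}p^{\langle e-\lambda\rangle},\qquad
F_\lambda(n)=p^\lambda\bigl(1+s_\lambda(n-1)-s_\lambda(p^\lambda-1)\bigr).
\]
For example, $F_{fR}(n)=q^R\bigl(1+s(n-1)-R(q-1)\bigr)$. As in \cite{She}, we group the digits by their position modulo $f$. Let $d_\lambda(n)$ be the sum of the base $p$ digits of $n-1$ in positions congruent to $\lambda$. Directly from the definition,
\begin{align}
F_{\lambda+1}(n)-F_\lambda(n)&=(q-1)p^\lambda\bigl(d_\lambda(n)-(p-1)(\lfloor\lambda/f\rfloor+1)\bigr),\label{E:F1}\\
p^{-\lambda-f}F_{\lambda+f}(n)&=p^{-\lambda}F_\lambda(n)-(q-1).\label{E:F2}
\end{align}
By \eqref{E:F1}, $F_\lambda(n)$ is nondecreasing for $0\le\lambda\le v_p(n)$. By \eqref{E:F2}, it is negative for large $\lambda$.

\begin{prop}\label{P:nu}
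We have $\nu(m)=\max_\lambda F_\lambda(m)$. If $\lambda$ is the largest index attaining the maximum, then $\nu(m)=cp^\lambda$ with $1\le c\le q-1$.
\end{prop}

\begin{proof}
Put $F(n)=\max_\lambda F_\lambda(n)$. We can rewrite
\[
F_\lambda(n)=p^\lambda+\sum_{p^e\in\cP(n-1),\ e\ge\lambda}p^{\lambda+\langle e-\lambda\rangle}-\sum_{p^e\in\cP(-n),\ e<\lambda}p^{\lambda+\langle e-\lambda\rangle}.
\]
Replacing each summand of the two sums by $p^e$ does not decrease the right side, and gives $n$. So $F(n)\le n$.

If $n'=n-(q^i-1)w$ is a move, then $(n-1)+w=(n'-1)+q^iw$, and the left side has no carry. A carry never increases $s_\lambda$. So $s_\lambda(n-1)\le s_\lambda(n'-1)$ and $F(n)\le F(n')$. It follows that $F(m)\le\nu(m)$.

For the reverse inequality it suffices, by induction, to show that either $F(n)=n$ or some move has $F(n')\le F(n)$. Let $\epsilon_e$ be the base $p$ digits of $n-1$. If $\epsilon_e<p-1$ and $\epsilon_{e+f}>0$ for some $e$, then the move $n'=n-(q-1)p^e$ changes no $F_\lambda$. So assume
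\begin{equation}\label{E:just}
\epsilon_{e+f}>0\ \Longrightarrow\ \epsilon_e=p-1.
\end{equation}
Let $v=v_p(n)$, which is the first position with $\epsilon_v<p-1$. If $n\le p^{v+f}$, then $F_v(n)=n$. Otherwise let $d\ge0$ be least with $\epsilon_{v+f+d}>0$. By \eqref{E:just}, we have $1\le d\le f-1$ and $\epsilon_{v+d}=p-1$, and the classes of $v,\dots,v+d-1$ modulo $f$ contain no nonzero digit from position $v+f$ on.

Make the move $n'=n-(q-1)p^v$. It raises $\epsilon_v$ by one, changes $\epsilon_{v+f},\dots,\epsilon_{v+f+d-1}$ to $p-1$, and lowers $\epsilon_{v+f+d}$ by one. Hence $F_\lambda(n')=F_\lambda(n)$ unless $\lambda=v+i+rf$ with $1\le i\le d$ and $r\in\ZZ$. For such $\lambda$ we apply \eqref{E:F1} to $n'$.
\begin{itemize}
\item If $r<0$, then $\lambda<v$, and $F_\lambda(n')\le F_v(n')$.
\item Let $r=0$. For $v<e\le v+d$, one of the digits of $n'-1$ at $e$ and $e+f$ is $p-1$, and so are all its digits at $e-f,e-2f,\dots$. Hence $F_\lambda(n')\le F_{v+d+1}(n')$.
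\item Let $r>0$. For $v+rf\le e<v+rf+d$, the digits of $n'-1$ at $e+f,e+2f,\dots$ vanish. Hence $F_\lambda(n')\le F_{v+rf}(n')$.
\end{itemize}
In each case the bound is one of the unchanged values. So $F(n')\le F(n)$.

Finally, if $F_\lambda(m)=cp^\lambda$ with $c\ge q$, then $F_{\lambda+f}(m)\ge F_\lambda(m)$ by \eqref{E:F2}. This gives the last assertion.
\end{proof}

\subsubsection{Completion of the proof.}
We use two observations. First,
\[
\cN(pm)=p\,\cN(m),\qquad c(pm,pn)=c(m,n)^p,\qquad F_{\lambda+1}(pm)=pF_\lambda(m).
\]
So Theorem~\ref{T:support} for $m$ is equivalent to the theorem for $pm$. After multiplying $m$ by a power of $p$, we may assume that the index in Proposition~\ref{P:nu} is $\lambda=fR$. Then
\begin{equation}\label{E:normal}
\nu(m)=cq^R,\qquad s(m-1)=R(q-1)+c-1,\qquad 1\le c\le q-1.
\end{equation}

Second, suppose that \eqref{E:normal} holds and $m\le cq^L$. Write $m=(\mu+1)q^L-x$ with $0\le x<q^L$. Then $0\le\mu\le c-1$, and
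\begin{equation}\label{E:sx}
s(x)=L(q-1)-s(m-1)+\mu=(L-R-1)(q-1)+(q-c)+\mu.
\end{equation}
For $1\le n\le m$ put $y=x+m-n=(\mu+1)q^L-n$. We have $m-n<(q-1)q^L$, and $(e_C(z)/z)^{q^L}\equiv1$ modulo $z^{(q-1)q^L}$. Hence
\begin{equation}\label{E:cxy}
c(m,n)=[z^y]\,e_C(z)^x.
\end{equation}
If $n\in\cN(m)$, the same inequality shows that only holes smaller than $q^L$ are moved in \eqref{E:N}. So $y=\sum_{w\in\cP(x)}q^{i_w}w$. For $w=p^rq^i$ with $0\le r<f$, put a tile $p^r$ in row $i$ and column $i+i_w$. The resulting array is a filling of $(x,y)$ provided that its column sums are the digits of $y$. This is the case if $s(x)\le q-1$, and also if $s(x)=s(y)$.

\begin{proof}[Proof of Theorem \ref{T:support}(i)]
Assume \eqref{E:normal}. By hypothesis we may take $L=R+1$. Then \eqref{E:sx} gives $s(x)\le q-1$. So for every $n\in\cN(m)$ the pair $(x,y)$ has a filling, and $c(m,n)\ne0$ by \eqref{E:cxy} and Proposition~\ref{P:coeff}(a). The holes of $m$ smaller than $\nu(m)$ lie in $\cP(x)$, which has at most $s(x)$ elements.
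\end{proof}

\begin{proof}[Proof of Theorem \ref{T:support}(ii)]
We may assume $q\mid m$. Starting from $m$, repeatedly replace a number $n$ by $n+p^{v_p(n)}$. Each step removes a smallest hole. Stop at the first power of $p$, for which $\nu(n)=n$. Let $m^*$ be the last number in this sequence with $q\nu(m^*)<m^*$, and let $m'=m^*+p^e$ be the next one.

Write $\nu(m')=c'p^{\lambda}$ as in Proposition~\ref{P:nu}. Then $\lambda\ge v_p(m')\ge f$. The multiset $\cP(m'-1)$ is $\cP(m^*-1)$ together with $p^e$. So \eqref{E:F2} gives
\[
\nu(m^*)\ge F_{\lambda-f}(m^*)=\bigl(c'-p^{\langle e-\lambda\rangle}+q-1\bigr)p^{\lambda-f}\ge\frac{\nu(m')}{q}\ge\frac{m'}{q^2}>\frac{m^*}{q^2}.
\]

Multiply $m$ and $m^*$ by the same power of $p$, so that \eqref{E:normal} holds for $m^*$. By the last inequality, the second observation applies to $m^*$ and $n^*=\nu(m^*)=cq^R$ with $L=R+2$. Call the resulting pair $(x^*,y^*)$. Then
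\[
y^*=\mu q^L+(q-1)q^{L-1}+(q-c)q^{L-2},
\]
and $s(x^*)=s(y^*)$ by \eqref{E:sx}. So $(x^*,y^*)$ has a filling. Since $(q-c)+\mu\le q-1$, Proposition~\ref{P:coeff}(b) shows that $c(m^*,n^*)\ne0$.

It remains to return from $m^*$ to $m$. Let $a=m^*-m$, the sum of the removed holes. None of them exceeds the smallest hole of $m^*$. Let $i$ be the least index with $x^*_i\neq0$. Since $(x^*,y^*)$ has a filling and $y^*_{L-2}\ne0$, we have $i\le L-2$ and $\cP(y_i^*)\subset\cP(x^*_i)$. It follows that $a<q^{i+1}$, and that the sums
\[
x=x^*+a,\qquad y=y^*+a
\]
have no carry in base $p$. Put $n=n^*-a=(\mu+1)q^L-y$. This is positive because $y_L=\mu$. As $m-n=m^*-n^*$, formula \eqref{E:cxy} holds for $m$ and $n$ with this pair $(x,y)$.

We have $x_l=y_l=a_l$ for $l<i$. So in any filling of $(x,y)$ the rows $l<i$ are diagonal, and $N_{ii}=y_i$. Subtracting the digits of $a$ from the diagonal therefore gives a bijection onto the fillings of $(x^*,y^*)$. By \eqref{E:Phi} and \eqref{E:spec},
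\[
c(m,n)=\binom{x_i}{y_i}\binom{x_i^*}{y_i^*}^{-1}c(m^*,n^*)\ne0,
\]
both binomial coefficients being nonzero by Lucas' theorem. Finally $qn<m^*-qa\le m$.
\end{proof}

\begin{thebibliography}{GvdP80}

\bibitem[BGP26]{BGP}
M.~Berger-Guesneau and M.~Papikian, \emph{Non-Archimedean Poincar\'e series and geodesics on the Bruhat--Tits tree}, arXiv:2609.23964 (2026).

\bibitem[CGJ87]{CGJ}
E.~G. Coffman, Jr., M.~R. Garey and D.~S. Johnson, \emph{Bin packing with divisible item sizes}, J. Complexity \textbf{3} (1987), 406--428.

\bibitem[Gek88]{Gek88}
E.-U. Gekeler, \emph{On the coefficients of Drinfeld modular forms}, Invent. Math. \textbf{93} (1988), 667--700.

\bibitem[Gek21]{Gek21}
E.-U. Gekeler, \emph{Goss polynomials, $q$-adic expansions, and Sheats compositions}, arXiv:2104.13219 (2021).

\bibitem[GvdP80]{GvdP}
L.~Gerritzen and M.~van der Put, \emph{Schottky groups and Mumford curves}, Lecture Notes in Math. 817, Springer, 1980.

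\bibitem[Pet13]{Pet}
A.~Petrov, \emph{On hyperderivatives of single-cuspidal Drinfeld modular forms with $A$-expansions}, arXiv:1310.1633 (2013).

\bibitem[Ran80]{Ran}
R.~A. Rankin, \emph{The vanishing of Poincar\'e series}, Proc. Edinburgh Math. Soc. \textbf{23} (1980), 151--161.

\bibitem[She98]{She}
J.~T. Sheats, \emph{The Riemann hypothesis for the Goss zeta function for $\FF_q[T]$}, J. Number Theory \textbf{71} (1998), 121--157.

\bibitem[Shi20]{Shi}
S.~Shi, \emph{Vanishing of multizeta values over $\FF_q[t]$ at negative integers}, arXiv:2003.12242 (2020).

\bibitem[Wad41]{Wad}
L.~I. Wade, \emph{Certain quantities transcendental over $GF(p^n,x)$}, Duke Math. J. \textbf{8} (1941), 701--720.

\end{thebibliography}

\end{document}
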